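\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intd}{\,\mathrm{d}}

\title{The star Steiner ratio in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ points in $\RR^d$, a {\em star} joins one of them to all the others
by segments, and a {\em Steiner star} joins all of them to a center that may
lie anywhere. The {\em star Steiner ratio} in $\RR^d$ is the supremum, over
all finite point sets, of the length of a shortest star divided by the length
of a shortest Steiner star. Fekete and Meijer conjectured that it equals
$4/\pi$ in the plane and $4/3$ in $3$-space. We prove this, together with two
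stronger conjectures of Dumitrescu, T\'oth and Xu. For every $d\geq 2$ the
ratio equals the mean distance $c_d$ between two points of the unit sphere in
$\RR^d$, and for $n$ points in the plane it equals
$\frac2n\cot\frac{\pi}{2n}$. We also show that for $n$ points in $\RR^d$ the
ratio is $c_d-\Theta(n^{-d/(d-1)})$, and we improve the bounds on the ratio
between the minimum star and the maximum matching.

Our method is to give weights to the points and to examine a worst weighted
configuration. An inversion centered at a suitable point of this
configuration shows that all its points lie on a sphere about the center of
the Steiner star.
\end{abstract}

\section{Introduction} \label{sec:intro}

A basic task in facility location is to place a center so that the sum of its
distances to a given set $P$ of $n\geq2$ points in $\RR^d$ is as small as
possible. An optimal location is called a {\em Weber center} of $P$. In
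general it cannot be expressed by radicals, even in the plane~\cite{B88}, so
it is natural to ask how much is lost by choosing the center among the points
of $P$. We write $SS^*$ for the length of a minimum Steiner star, whose
center is unrestricted, and $\min S$ for the length of a minimum star, whose
center belongs to $P$. The supremum of $(\min S)/SS^*$ over $n$-element sets
in $\RR^d$ is denoted by $\rho_d(n)$, and $\rho_d=\sup_n\rho_d(n)$ is the
{\em star Steiner ratio}. For even $n$, let $\max M$ be the length of a
longest perfect matching of $P$, and let $\eta_d$ be the supremum of
$(\min S)/\max M$.

Fekete and Meijer~\cite{FM00} introduced these ratios and proved that
$\rho_d\leq\sqrt2$. Points spread evenly over a sphere show that
$\rho_d\geq c_d$, where
$$ c_d=\frac{2^{d-1}\,\Gamma(d/2)^2}{\sqrt{\pi}\,\Gamma(d-1/2)} $$
is the mean distance between two independent uniform points of the unit
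sphere in $\RR^d$. They conjectured that $\rho_2=c_2=4/\pi$ and
$\rho_3=c_3=4/3$. Dumitrescu and T\'oth~\cite{DT08} obtained the first upper
bounds below $\sqrt2$ for $d=2,3$. They also proved the planar conjecture for
sets lying on a circle about their Weber center, and for sets whose
directions from the Weber center are equally spaced. Dumitrescu, T\'oth and
Xu~\cite{DTX08} then showed that
$\rho_d\leq(2\sqrt2-c_d)/(1+\sqrt2-c_d)$ for every $d\geq2$, which gives
$1.3631$ in the plane and $1.3833$ in $3$-space. They further conjectured that
\begin{equation}\label{E1}
\rho_2(n)=\frac2n\cot\frac{\pi}{2n}\quad\textrm{for all } n,
\qquad\textrm{and}\qquad \rho_d=c_d\quad\textrm{for all } d\geq2 .
\end{equation}
The best planar bound we know of is $\rho_2\leq4/3$, announced by
Jung~\cite{J}, who also reports an intermediate bound of $1.3546$ due to
Ismailescu and Park. We know of no improvement on~\cite{DTX08} for $d\geq3$.

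In this paper we prove both statements in~\eqref{E1} (Theorems~\ref{T2}
and~\ref{T3}). In the plane, the regular $n$-gon is the only extremal set for
$n\geq3$. In each dimension we find the order of $c_d-\rho_d(n)$, and we
compute $\rho_d(n)$ exactly for the values of $n$ that correspond to the
simplex, the cross-polytope, the icosahedron and other sharp configurations
(Theorem~\ref{T4}). New bounds on $\eta_2$ and $\eta_3$ follow.
Table~\ref{table} compares our results with the earlier ones.

\begin{table}[hbtp]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||c|c|c|c||} \hline
Ratio & Lower bound & Old upper bound & New upper bound \\ \hline
$\rho_2$ & $\frac4\pi=1.2732\ldots$ & $\frac43$ & $\frac4\pi$ \ $\dagger$ \\ \hline
$\rho_3$ & $\frac43=1.3333\ldots$ & $1.3833$ & $\frac43$ \ $\dagger$ \\ \hline
$\rho_4$ & $\frac{64}{15\pi}=1.3581\ldots$ & $1.3923$ & $\frac{64}{15\pi}$ \ $\dagger$ \\ \hline
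$\rho_5$ & $\frac{48}{35}=1.3714\ldots$ & $1.3973$ & $\frac{48}{35}$ \ $\dagger$ \\ \hline\hline
$\eta_2$ & $1.3344$ \ $\dagger$ & $1.5397$ & $1.4703$ \ $\dagger$ \\ \hline
$\eta_3$ & $\frac32$ & $1.9562$ & $1.8857$ \ $\dagger$ \\ \hline
\end{tabular}
\end{center}
\caption{\small Star Steiner ratios and matching ratios; $\dagger$ marks the
bounds proved here. The old upper bound on $\rho_2$ is from~\cite{J}, and the
one on $\eta_2$ follows from it. The other old upper bounds are
from~\cite{DTX08}.}
\label{table}
\end{table}

Like~\cite{DT08,DTX08}, we rely on the connection with sums of distances on a
sphere. Let $G(d,n)$ be the maximum of $\sum_{i<j}|q_i-q_j|$ over $n$ unit
vectors in $\RR^d$. Fejes T\'oth~\cite{FT56} proved that
$G(2,n)=n\cot\frac{\pi}{2n}$. We need the weighted version
$$ W(d,n)=\max\Big\{\sum_{i,j=1}^n m_im_j|q_i-q_j| \ :\
|q_i|=1,\ m_i\geq0,\ \sum_{i=1}^n m_i=1\Big\}. $$
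Equal weights give $2G(d,n)/n^2\leq W(d,n)$, and a theorem of
Bj\"orck~\cite{Bj56} gives $W(d,n)\leq c_d$. Our main step, carried out in the
next section, is the inequality $\rho_d(n)\leq W(d,n)$. It is trivial for
$n=2$, where both sides equal $1$.

\section{Weighted stars} \label{sec:weighted}

Fix $d\geq2$ and $n\geq3$, and let $o$ be the origin. A {\em configuration}
consists of $k\leq n$ distinct points $p_1,\ldots,p_k\in\RR^d\setminus\{o\}$
with positive weights $m_1,\ldots,m_k$. Put
$$ a_i=|p_i|,\qquad L(x)=\sum_{j=1}^k m_j|x-p_j|,\qquad S_i=L(p_i). $$
The {\em ratio} of the configuration is $(\min_i S_i)/L(o)$. It does not
change when the points or the weights are rescaled. Let
$\rho^*=\rho_d^*(n)$ be the supremum of all these ratios, and call a
configuration {\em extremal} if its ratio is $\rho^*$.

If $p_i$ is nearest to $o$, then $|p_i-p_j|\leq2a_j$ for all $j$, so
$\rho^*\leq2$. An equilateral triangle centered at $o$ gives
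$\rho^*\geq2/\sqrt3>1$. We also have
\begin{equation}\label{E2}
\rho_d(n)\leq\rho_d^*(n).
\end{equation}
Indeed, if a Weber center of $P$ lies in $P$, then $\min S=SS^*$. Otherwise
we take it as the origin and give each point weight $1$.

In outline, the argument runs as follows. An extremal configuration exists,
and all its stars have the same length. Its weights are therefore determined
by its points, and we can differentiate the ratio with respect to the
position of one point. For a well-chosen point, the vanishing of this
derivative forces equality in a triangle inequality, and this is possible
only when all the $a_i$ are equal.

\begin{theorem}\label{T1}
The points of every extremal configuration lie on a sphere centered at $o$.
Moreover,
$$ \rho_d(n)\leq\rho_d^*(n)=W(d,n). $$
\end{theorem}

We begin with three lemmas.

\begin{lemma}\label{L1}
An extremal configuration exists.
\end{lemma}
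\begin{proof}
Note first that $\min_iS_i\leq\rho^*L(o)$ remains true if some points
coincide or some weights vanish. Merging equal points and deleting points of
weight zero leaves $L$ unchanged and cannot decrease $\min_iS_i$, and if all
weights vanish then both sides are zero.

Take a sequence of configurations whose ratios tend to $\rho^*$. We may
assume that they all have $k$ points, and that $a_1=\min_ja_j=1$ and $L(o)=1$
in each of them. After passing to a subsequence, each product
$m_ja_j\in[0,1]$ converges to some $t_j$, and each $p_j$ either converges to
a point $\bar p_j\neq o$ or tends to infinity. Let $I$ be the set of indices
of the first kind; it contains $1$. For $j\in I$ the weight $m_j$ converges
to $\bar m_j=t_j/|\bar p_j|$. Put
$$ \bar L(x)=\sum_{j\in I}\bar m_j|x-\bar p_j|,\qquad
\varepsilon=\sum_{j\notin I}t_j, $$
so that $\bar L(o)=1-\varepsilon$. If $i\in I$ and $j\notin I$, then
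$|p_i-p_j|/a_j\to1$, and hence $m_j|p_i-p_j|\to t_j$. Thus
$S_i\to\bar L(\bar p_i)+\varepsilon$ for each $i\in I$, and
$$ \rho^*\leq\min_{i\in I}\bar L(\bar p_i)+\varepsilon
\leq\rho^*(1-\varepsilon)+\varepsilon . $$
Since $\rho^*>1$, we get $\varepsilon=0$. After merging and deleting as
above, the points $\bar p_j$ with weights $\bar m_j$ form an extremal
configuration.
\end{proof}

Let $D=(|p_i-p_j|)$ be the $k\times k$ distance matrix of a configuration. We
regard $m=(m_i)$, $a=(a_i)$ and $\one=(1,\ldots,1)$ as column vectors.

\begin{lemma}\label{L2}
In an extremal configuration, $k\geq3$, $S_1=\cdots=S_k$, and $D$ is
invertible.
\end{lemma}
\begin{proof}
For $k=1$ the ratio is $0$. For $k=2$ it is at most $1$, because
$\min(m_1,m_2)|p_1-p_2|\leq m_1a_1+m_2a_2$. Hence $k\geq3$.

Let $S=\min_iS_i$, and suppose that $S_j>S$. Move $p_j$ toward $o$ by a small
distance $\varepsilon>0$. Then $L(o)$ decreases by exactly $m_j\varepsilon$,
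each $S_i$ with $i\neq j$ decreases by at most $m_j\varepsilon$, and $S_j$
stays above $S$. As $S>L(o)$, the new ratio is at least
$$ \frac{S-m_j\varepsilon}{L(o)-m_j\varepsilon}>\frac{S}{L(o)}=\rho^*, $$
which is impossible. Thus $Dm=S\one$.

The invertibility of $D$ is due to Schoenberg~\cite{S37}; here is a short
argument. Suppose that $Dx=0$ with $x\neq0$. Then $S\one^Tx=m^TDx=0$, so
$\sum_ix_i=0$. For distinct reals $t_1,\ldots,t_k$ it follows that
$$ \sum_{i,j}x_ix_j|t_i-t_j|
=-2\int_{\RR}\Big(\sum_{i:\,t_i>s}x_i\Big)^2\intd s<0 . $$
Take $t_i=p_i\cdot e$, which are distinct for almost every unit vector $e$,
and average over $e$. This gives $x^TDx<0$, a contradiction.
\end{proof}

The third lemma concerns the level sets of a weighted sum of distances. Given
a point $q$, write $x^*=(x-q)/|x-q|^2$ for $x\neq q$. This is the inversion
centered at $q$, followed by a translation. It is injective, and
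\begin{equation}\label{E3}
|x^*-y^*|=\frac{|x-y|}{|x-q|\,|y-q|}.
\end{equation}

\begin{lemma}\label{L3}
Let $f(x)=\sum_{y\in Y}\omega_y|x-y|$, where $Y\subset\RR^d$ is finite and
nonempty and all $\omega_y>0$. Let $q\notin Y$, and put
$b=-\nabla f(q)/f(q)$. If $x\neq q$ and $f(x)=f(q)$, then
$$ 2\,b\cdot x^*\geq|b|^2 . $$
If equality holds, then $x^*$, $b$ and all the points $y^*$, $y\in Y$, lie on
one line.
\end{lemma}
\begin{proof}
The numbers $\theta_y=\omega_y|y-q|/f(q)$ are positive and sum to $1$, and
$$ \sum_{y\in Y}\theta_y\,y^*
=\frac1{f(q)}\sum_{y\in Y}\omega_y\frac{y-q}{|y-q|}=b . $$
By~\eqref{E3} and the triangle inequality,
$$ |x^*|=\frac{f(x)}{f(q)\,|x-q|}=\sum_{y\in Y}\theta_y|x^*-y^*|
\geq|x^*-b| . $$
Squaring gives the claimed inequality. In the case of equality, the vectors
$x^*-y^*$ are multiples of a single vector. Hence $x^*$ and the points $y^*$
lie on a line, and this line also contains their convex combination $b$.
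\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider an extremal configuration. By Lemma~\ref{L2} we can scale the
weights so that $Dm=\one$. Then $L(o)=1/\rho^*<1$. Define
$$ w=D^{-1}a,\qquad \lambda=\max_i\frac{w_i}{m_i}. $$
No assumption on the signs of the $w_i$ is needed. Number the points so that
$w_1=\lambda m_1$, and put
$$ u=\frac{p_1}{a_1},\qquad
u_j=\frac{p_1-p_j}{|p_1-p_j|}\quad(j\geq2),\qquad
g=\sum_{j\geq2}m_ju_j . $$
We have $g\neq0$. Indeed, $|p_j|\geq|p_1-p_j|-u_j\cdot p_1$ for $j\geq2$, and
so $1>L(o)\geq1-g\cdot p_1$.

\smallskip\noindent{\em Moving $p_1$.}
Let $p_1$ vary in a small neighborhood of its position, with the other points
fixed. The matrix $D$ remains invertible, and the vector $D^{-1}\one$ remains
positive. If we use this vector as the weights, then all stars have length
$1$ and the ratio is $1/R$, where $R=a^TD^{-1}\one$. By extremality, the
smooth function $R$ has a local minimum at the original position of $p_1$.
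When $p_1$ moves with velocity $v$, the derivative of $R$ is
$$ \dot R=\dot a^Tm-w^T\dot Dm
=v\cdot\Big(m_1u-\sum_{j\geq2}(w_1m_j+w_jm_1)u_j\Big). $$
This vanishes for every $v$. Since $w_1=\lambda m_1$, we obtain
\begin{equation}\label{E4}
u=\sum_{j\geq2}(\lambda m_j+w_j)u_j .
\end{equation}

\smallskip\noindent{\em A function that is constant on the configuration.}
Let $\nu=\lambda m-w$. By the choice of $\lambda$, all $\nu_j\geq0$ and
$\nu_1=0$. Define
$$ f(x)=|x|+\sum_{j\geq2}\nu_j|x-p_j| . $$
Since $D\nu=\lambda\one-a$, we have
\begin{equation}\label{E5}
f(p_i)=\lambda\qquad\textrm{for } i=1,\ldots,k .
\end{equation}
In particular $\lambda>0$. By~\eqref{E4},
$$ \nabla f(p_1)=u+\sum_{j\geq2}(\lambda m_j-w_j)u_j=2\lambda g . $$

\smallskip\noindent{\em Inverting at $p_1$.}
Apply Lemma~\ref{L3} to $f$, with $q=p_1$ and
$Y=\{o\}\cup\{p_j:\nu_j>0\}$. Here $b=-2g\neq0$, and~\eqref{E5} yields
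\begin{equation}\label{E6}
2\,b\cdot p_j^*\geq|b|^2\qquad\textrm{for } j=2,\ldots,k .
\end{equation}
The numbers $\tau_j=m_j|p_j-p_1|$, $j\geq2$, are positive and sum to $S_1=1$.
Also
$$ \sum_{j\geq2}\tau_j\,p_j^*=-\sum_{j\geq2}m_ju_j=-g=\frac b2 . $$
Hence the average of the left-hand sides of~\eqref{E6}, taken with the
weights $\tau_j$, is exactly $|b|^2$. Every inequality in~\eqref{E6} is
therefore an equality. In particular, $p_2^*,\ldots,p_k^*$ lie in the
hyperplane $H=\{z:2\,b\cdot z=|b|^2\}$.

Suppose that $\nu_l>0$ for some $l$. By the equality case of Lemma~\ref{L3},
the line through the distinct points $o^*$ and $p_l^*$ contains $b$ and all
of $p_2^*,\ldots,p_k^*$. As $k\geq3$, this line meets $H$ in at least two
points, so it is contained in $H$. Then $b\in H$, which contradicts
$b\neq0$. Thus $\nu=0$, and~\eqref{E5} says that $a_i=\lambda$ for all $i$.
This proves the first assertion.

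\smallskip\noindent{\em The value of $\rho^*$.}
Take an extremal configuration, which exists by Lemma~\ref{L1}, and rescale
it so that all $a_i=1$ and $\sum_im_i=1$. Then $L(o)=1$ and every $S_i$
equals $\rho^*$, so
$$ \rho^*=\sum_im_iS_i=\sum_{i,j}m_im_j|p_i-p_j|\leq W(d,n). $$
Conversely, take points and weights that attain $W(d,n)$, merge equal points,
and delete those of weight zero. The Lagrange condition for the weights says
that all the $S_i$ are equal, so the ratio of this configuration is $W(d,n)$.
Together with~\eqref{E2}, this completes the proof.
\end{proof}

\section{Stars in the plane} \label{sec:plane}

For points on a circle, the weights that equalize the stars can be written
down explicitly. This settles Conjecture~1 of~\cite{DTX08}.

\begin{theorem}\label{T2}
The star Steiner ratio in the plane is $4/\pi$. More precisely, for every
$n\geq2$,
$$ \rho_2(n)=\frac2n\cot\frac{\pi}{2n}. $$
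For $n\geq3$, this value is attained exactly by the vertex sets of regular
$n$-gons.
\end{theorem}
\begin{proof}
For $n=2$ both sides equal $1$, so let $n\geq3$. The center of a regular
$n$-gon is a Weber center, by convexity and symmetry. For circumradius $1$ we
thus have $SS^*=n$, and every star has length
$\sum_{j=1}^{n-1}2\sin\frac{\pi j}{n}=2\cot\frac{\pi}{2n}$. This gives the
lower bound.

For the upper bound, consider an extremal configuration. By
Theorem~\ref{T1} and Lemma~\ref{L2}, we may assume that $p_1,\ldots,p_k$ lie
on the unit circle in this cyclic order, and that $Dm=\one$. Let
$\gamma_i\in(0,2\pi)$ be the length of the arc from $p_i$ to $p_{i+1}$, with
indices taken modulo $k$. We claim that $m=m'$, where
$$ m'_i=\frac14\Big(\tan\frac{\gamma_{i-1}}4+\tan\frac{\gamma_i}4\Big). $$
Fix $j$, and measure angles from $p_j$, so that the point at angle
$\alpha\in[0,2\pi]$ has distance $2\sin\frac\alpha2$ from $p_j$. An arc
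between consecutive points, at angles $\alpha<\beta$, contributes
$$ \frac14\tan\frac{\beta-\alpha}4
\Big(2\sin\frac\alpha2+2\sin\frac\beta2\Big)
=\frac12\Big(\cos\frac\alpha2-\cos\frac\beta2\Big) $$
to $(Dm')_j$. These contributions telescope to $\frac12(\cos0-\cos\pi)=1$.
Hence $Dm'=\one$, and the claim follows because $D$ is invertible.

On $(0,\pi/2)$ the tangent is strictly convex and $(\tan x)/x$ is increasing.
Therefore
\begin{equation}\label{E7}
\frac1{\rho_2^*(n)}=L(o)=\frac12\sum_{i=1}^k\tan\frac{\gamma_i}4
\geq\frac k2\tan\frac{\pi}{2k}\geq\frac n2\tan\frac{\pi}{2n},
\end{equation}
and the upper bound follows from~\eqref{E2}.

If an $n$-element set attains this bound, then its Weber center is not one of
its points. With that center as the origin and with unit weights, it is an
extremal configuration, and equality holds in~\eqref{E7}. So its points lie
on a circle and all the $\gamma_i$ are equal. Finally,
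$\frac2n\cot\frac{\pi}{2n}$ increases to $4/\pi$ as $n\to\infty$.
\end{proof}

Fekete and Meijer~\cite{FM00} proved that $SS^*\leq\frac2{\sqrt3}\max M$ in
the plane. With Theorem~\ref{T2}, this gives the following.

\begin{corollary}\label{C1}
The minimum star to maximum matching ratio in the plane satisfies
$$ \eta_2\leq\frac{8}{\pi\sqrt3}<1.4703 . $$
\end{corollary}

The lower bound $\eta_2\geq4/3$ from~\cite{FM00} is not tight. The following
example is suggested by the fact that the rendezvous number of a Reuleaux
triangle of unit width exceeds $2/3$~\cite{NY88}. Place $32$ points at each
corner of this triangle and $2$ points at the midpoint of each of its arcs.
There are $102$ points and the diameter is $1$, so $\max M\leq51$. With
$s=1+\sqrt6-\sqrt2$, a star centered at a corner has length $64+2s>68.07$,
and a star centered at a midpoint has length $32s+4(\sqrt3-1)>68.056$. After
a small perturbation that makes the points distinct, we obtain
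$\eta_2>1.3344$.

\section{Stars in the space} \label{sec:space}

We now determine $\rho_d$ for all $d$, which settles Conjecture~2
of~\cite{DTX08}. The equality $\rho_d=c_d$ is immediate from
Theorem~\ref{T1}, Bj\"orck's inequality $W(d,n)\leq c_d$, and the known lower
bound. We prove a more precise statement.

A {\em $t$-design} is a finite family of points of the unit sphere over which
every polynomial of degree at most $t$ has the same average as over the whole
sphere. Bondarenko, Radchenko and Viazovska~\cite{BRV13} proved that there is
a constant $C_d$ such that the unit sphere in $\RR^d$ carries an $n$-point
$t$-design whenever $n\geq C_dt^{d-1}$.

\begin{theorem}\label{T3}
For every $d\geq2$, the star Steiner ratio in $\RR^d$ equals $c_d$; in
particular, $\rho_3=4/3$. More precisely, there are constants $A_d,B_d>0$
such that for all $n\geq2$,
$$ c_d-B_d\,n^{-d/(d-1)}\leq\rho_d(n)\leq c_d-A_d\,n^{-d/(d-1)} . $$
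\end{theorem}
\begin{proof}
Let $\sigma$ be the uniform probability measure on the unit sphere. All
implied constants may depend on $d$.

\smallskip\noindent{\em Upper bound.}
By Theorem~\ref{T1}, it suffices to bound $W(d,n)$. We follow the proof by
Bilyk and Brauchart~\cite{BB25} of a theorem of Beck~\cite{Be84}; it works
equally well with weights. For unit vectors $x$ and $y$, the binomial series
gives
$$ |x-y|=\sqrt2\,\Big(1-\sum_{r\geq1}\beta_r(x\cdot y)^r\Big),
\qquad \beta_r>0,\quad \beta_r=\Theta(r^{-3/2}). $$
Let the points $q_i$ and weights $m_i$ attain $W(d,n)$, and put
$$ M_r=\sum_{i,j}m_im_j(q_i\cdot q_j)^r,\qquad
\sigma_r=\int(x\cdot y)^r\intd\sigma(y). $$
The number $\sigma_r$ does not depend on the unit vector $x$. Expanding the
square, we find that
$$ M_r-\sigma_r=
\Big\|\sum_im_i\,q_i^{\otimes r}-\int y^{\otimes r}\intd\sigma(y)\Big\|^2
\geq0 . $$
Consequently
\begin{equation}\label{E8}
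c_d-W(d,n)=\sqrt2\,\sum_{r\geq1}\beta_r(M_r-\sigma_r)
\end{equation}
is a sum of nonnegative terms. For even $r$ we have
$M_r\geq\sum_im_i^2\geq1/n$, while
$$ \sigma_r=\frac{\Gamma(d/2)\,\Gamma((r+1)/2)}
{\sqrt\pi\,\Gamma((r+d)/2)}=O\big(r^{-(d-1)/2}\big). $$
So, for a suitable constant $C$, we have $M_r-\sigma_r\geq1/(2n)$ for all
even $r\geq Cn^{2/(d-1)}$. These terms contribute
$\Omega(n^{-1}\cdot n^{-1/(d-1)})$ to~\eqref{E8}, as required.

\smallskip\noindent{\em Lower bound.}
We may assume that $n$ is large. We use the standard device of averaging a
polynomial minorant over a design. Let $P$ be an $n$-point $t$-design with
$t=\Omega(n^{1/(d-1)})$, and let $N$ be the largest odd integer with
$d(N-1)\leq t$.

Two unit vectors at angle $\theta\in[0,\pi]$ have squared distance
$z=4\sin^2(\theta/2)$. The function
$$ J(z)=\left(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\right)^{2d} $$
is a polynomial in $z$ of degree $d(N-1)$. It satisfies $J(0)=1$, and all its
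roots lie in $(0,4)$, so $J(-s)\geq1$ for $s\geq0$. For $z\in[0,4]$ define
$$ h(z)=\frac1\pi\int_0^\infty\frac{z}{z+s}
\left(1-\frac{J(z)}{J(-s)}\right)\frac{\intd s}{\sqrt s}. $$
For each $s>0$ the integrand is a polynomial in $z$ of degree at most $t$,
and hence so is $h$. From
$\sqrt z=\frac1\pi\int_0^\infty\frac{z}{z+s}\frac{\intd s}{\sqrt s}$ and
$\sin(\theta/2)\geq\theta/\pi$ we get
$$ 0\leq\sqrt z-h(z)\leq\sqrt z\,J(z)\leq
\theta\cdot\min\Big\{1,\Big(\frac{\pi}{N\theta}\Big)^{2d}\Big\}. $$
Under $\sigma$, the angle to a fixed unit vector has density
$O(\theta^{d-2})$, so the mean of the right-hand side is $O(N^{-d})$. Now
$h(|p-y|^2)=h(2-2\,p\cdot y)$ has degree at most $t$ in $y$. Thus, for every
$p\in P$,
$$ \frac1n\sum_{y\in P}|p-y|\geq\frac1n\sum_{y\in P}h(|p-y|^2)
=\int h(|p-y|^2)\intd\sigma(y)\geq c_d-O(N^{-d}). $$
Since $SS^*\leq n$ and $N=\Omega(n^{1/(d-1)})$, the lower bound follows. (If
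$P$ has repeated points, separate them by an arbitrarily small perturbation.)
\end{proof}

In $3$-space, $SS^*\leq\sqrt2\,\max M$ by~\cite{FM00}. With
Theorem~\ref{T3}, this gives the following.

\begin{corollary}\label{C2}
The minimum star to maximum matching ratio in $3$-space satisfies
$$ \eta_3\leq\frac{4\sqrt2}{3}<1.8857 . $$
\end{corollary}

The bound $\rho_d(n)\leq W(d,n)$ is also tight for many pairs $(d,n)$ with
$d\geq3$. Following Cohn and Kumar~\cite{CK07}, call a finite set $Q$ of unit
vectors {\em sharp} if, for some $s$, exactly $s$ inner products occur between
distinct points of $Q$, and $Q$ is a $(2s-1)$-design. Examples are the regular
simplices, the cross-polytopes, the icosahedron, and the minimal vectors of
the $E_8$ and Leech lattices.

\begin{theorem}\label{T4}
If there is a sharp set of $n$ points in $\RR^d$, then it attains
$\rho_d(n)$, and $\rho_d(n)=2G(d,n)/n^2$. In particular,
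$\rho_d(n)=\sqrt{2-2/n}$ for $2\leq n\leq d+1$, and
$$ \rho_d(2d)=\sqrt2-\frac{\sqrt2-1}{d},\qquad
\rho_3(12)=\frac{1+\sqrt{25+10\sqrt5}}{6}=1.3136\ldots . $$
\end{theorem}
\begin{proof}
Let $Q$ be the sharp set, and let $F(t)=2-\sqrt{2-2t}$. The proof of
\cite[Theorem~1.2]{CK07}, applied to the potential $2-\sqrt r$, provides a
polynomial $h$ of degree at most $2s-1$ with three properties:
\begin{enumerate}
\item $h\leq F$ on $[-1,1]$;
\item $h=F$ at the inner products between distinct points of $Q$;
\item the coefficients $h_0,h_1,\ldots$ of $h$ in the Gegenbauer basis for
the unit sphere of $\RR^d$ are nonnegative.
\end{enumerate}
By the third property, $h(x\cdot y)-h_0$ is a positive semidefinite kernel on
the sphere. So, for unit vectors $q_1,\ldots,q_n$ with nonnegative weights of
sum $1$,
\begin{align*}
2-\sum_{i,j}m_im_j|q_i-q_j|
&\geq\sum_{i,j}m_im_j\,h(q_i\cdot q_j)+(2-h(1))\sum_im_i^2\\
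&\geq h_0+\frac{2-h(1)}{n}.
\end{align*}
On the other hand, the second property and the design property show that for
every $p\in Q$,
$$ 2-\frac1n\sum_{y\in Q}|p-y|
=\frac1n\sum_{y\in Q}h(p\cdot y)+\frac{2-h(1)}n
=h_0+\frac{2-h(1)}{n}. $$
Hence every star of $Q$ has length $nW(d,n)$, and $W(d,n)=2G(d,n)/n^2$. Since
$SS^*\leq n$ for $Q$, Theorem~\ref{T1} shows that $Q$ attains
$\rho_d(n)=W(d,n)$. The listed values are the star lengths, divided by $n$,
of the simplex, the cross-polytope and the icosahedron.
\end{proof}

The exact value of $\rho_d(n)$ for $d\geq3$ and general $n$ remains open, as
do the exact values of $\eta_2$ and $\eta_3$.

\end{document}
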